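# Hearts of acyclic quivers are generated by exceptional collections: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otani's theorem states that, for acyclic quivers satisfying two extra conditions, the simple objects of any heart obtained from the standard heart by simple tilts form a monochromatic full Ext-exceptional collection. We give a short direct proof, valid for every acyclic quiver and every heart of finite length. The main point is that a cycle of extensions between simple objects would produce modules of arbitrarily large Loewy length in the heart, while a projective resolution bounds that length. The proof uses no mutations, silting theory or cluster theory.

## 1. Statement and previous work

Let $k$ be an algebraically closed field and $Q$ a finite acyclic quiver with $n$ vertices. Put
$$\Lambda=kQ,\qquad \mathcal H=\operatorname{mod}\Lambda,\qquad \mathcal D=D^b(\mathcal H),\qquad \operatorname{Hom}^p(X,Y)=\operatorname{Hom}_{\mathcal D}(X,Y[p]).$$
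Subcategories are full and closed under isomorphism, and $\langle-\rangle$ denotes extension closure. A *heart* is the heart of a bounded t-structure on $\mathcal D$. It is a *length heart* if all its objects have finite length.

The *simple tilts* of a length heart $\mathcal A$ at a simple object $S$ are the Happel–Reiten–Smalø tilts [HRS]
$$\mathcal A^\sharp_S=\langle S[1],{}^\perp S\rangle,\qquad \mathcal A^\flat_S=\langle S^\perp,S[-1]\rangle,$$
where ${}^\perp S=\{X\in\mathcal A:\operatorname{Hom}(X,S)=0\}$ and $S^\perp=\{X\in\mathcal A:\operatorname{Hom}(S,X)=0\}$. They are again hearts.

A sequence $(E_1,\dots,E_r)$ is an *exceptional collection* if $\operatorname{Hom}^\bullet(E_i,E_i)=k$ for all $i$ and $\operatorname{Hom}^\bullet(E_i,E_j)=0$ for $i>j$. It is

- *full* if it generates $\mathcal D$ as a triangulated category;
- *Ext* if $\operatorname{Hom}^p(E_i,E_j)=0$ for $i\ne j$ and $p\le0$;
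- *monochromatic* if each nonzero $\operatorname{Hom}^\bullet(E_i,E_j)$ is concentrated in a single non-negative degree.

**Theorem.** *Let $Q$ be any finite acyclic quiver.*

**(a)** *The simple objects of any length heart $\mathcal A$ can be ordered to form a monochromatic full Ext-exceptional collection $(E_1,\dots,E_n)$, and $\mathcal A=\langle E_1,\dots,E_n\rangle$.*

**(b)** *Every heart obtained from $\mathcal H$ by iterated simple tilts is a length heart, so (a) applies to it.*

The main theorem of Otani [O, Theorems 1.1 and 3.4] is the conclusion of (a) for the hearts in (b). It assumes $k=\mathbb C$ and two conditions, (A1) and (A2), which exclude multiple arrows and triangles in $Q$.

### Previous proofs

Otani follows an exceptional collection through each tilt by mutations and a case analysis of the graded Hom spaces. He relies on King and Qiu's description of the simple objects of a tilted heart and on their monochromaticity result [KQ, Propositions 5.4 and 6.4].

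The more general statement above also follows from known results. Iyama and Jin [IJ, Theorem 1.4] showed that the collections of simple objects of length hearts are exactly the $\operatorname{Hom}_{\le0}$-configurations of Buan, Reiten and Thomas [BRT], which can be ordered into exceptional sequences. See also [CSPP, Lemma 5.1] and [DF, Theorem 1.3]. Otani and Wu [OW] apply this correspondence to stability conditions for all connected acyclic quivers.

The shortest route to the Theorem that I know in the literature has four steps.

1. Hearts reached by simple tilts have finite length, by an explicit computation of their simple objects [KQ].
2. A length heart is the module category of the endomorphism algebra of a silting object, by the Koenig–Yang correspondence [KY].
3. The quiver of that algebra has no oriented cycles, by Happel–Ringel [HR]. The simple objects can therefore be ordered [BRT, Lemma 2.3].
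4. Exceptional pairs have morphisms in at most one degree [BRT, Lemma 1.2].

The substantial input is step 2, which constructs a silting object from the heart.

### What is new

The contribution of this note is the proof. Lemma 1 replaces steps 2 and 3, including the whole Koenig–Yang correspondence, by an elementary comparison of Loewy lengths. Lemma 3 replaces step 1 by one inequality, without finding the new simple objects. Lemma 2 proves step 4 from a single cone. None of the results in steps 1–4, and no result of [O], is used in the proof.

Some ingredients are familiar. The comparison of degrees that opens Lemma 1 appears in [BRT, Lemma 2.3], and the proof of Lemma 2 is a variant of the Happel–Ringel lemma [HR]. The link between bounded Loewy length and the existence of projectives goes back to Gabriel; see [BB, §4.2]. Estimates of Loewy length along triangles occur in [ABIM]. I have not seen the arguments of Lemmas 1 and 3 applied to this problem.

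## 2. Standard facts

We use the following textbook facts; see [H] for the first two and [BBD] for the third.

**(F1)** Every module $M\in\mathcal H$ has a resolution $0\to P_1\to P_0\to M\to0$ by finitely generated projectives. Hence $\operatorname{Hom}^p(M,N)=0$ for $M,N\in\mathcal H$ and $p\ge2$.

**(F2)** Every indecomposable $X\in\mathcal D$ lies in $\mathcal H[d]$ for a unique integer $d=d(X)$. Hence $\operatorname{Hom}^p(X,X)=0$ for $p\ge2$.

**(F3)** A heart $\mathcal A$ is abelian and is closed under extensions and summands in $\mathcal D$. Its short exact sequences are the triangles with all three terms in $\mathcal A$, and $\operatorname{Hom}^{<0}(\mathcal A,\mathcal A)=0$. It generates $\mathcal D$, and $K_0(\mathcal A)=K_0(\mathcal D)\cong\mathbb Z^n$. The cohomology functors $H^i_{\mathcal A}\colon\mathcal D\to\mathcal A$ send triangles to long exact sequences.

In particular, the classes of the simple objects of a length heart form a basis of $K_0(\mathcal D)$, so there are $n$ of them. They are indecomposable in $\mathcal D$, since their endomorphism rings are $k$.

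For an object $X$ of a length heart, $\operatorname{rad}X$ is the smallest subobject with semisimple quotient. The *Loewy length* $\ell\ell(X)$ is the least $m$ with $\operatorname{rad}^mX=0$. If $Y\subseteq X$, then $\operatorname{rad}Y\subseteq\operatorname{rad}X$ and
$$\max\{\ell\ell(Y),\ell\ell(X/Y)\}\le\ell\ell(X)\le\ell\ell(Y)+\ell\ell(X/Y).$$
Also $\ell\ell(X^{\oplus r})=\ell\ell(X)$ for $r\ge1$.

## 3. The proof

**Lemma 1.** *Let $\mathcal A$ be a length heart. For simple objects $S,T$ of $\mathcal A$, draw an arrow $S\to T$ if $\operatorname{Hom}^p(S,T)\ne0$ for some $p\ge1$. The resulting graph has no oriented cycles, and in particular no loops.*

*Proof.* Radicals, quotients and Loewy lengths are taken in $\mathcal A$ throughout.

If $\operatorname{Hom}^p(S,T)\ne0$ with $p\ge1$, then (F1) and (F2) give $d(S)-d(T)\ge p-1\ge0$. So along an oriented cycle, $d$ is constant and every $p$ equals $1$. Suppose there is such a cycle. After shifting $\mathcal A$, we may assume that $d=0$ on it. Walking backwards around it gives an infinite sequence $S_1,S_2,\dots$ of simple objects of $\mathcal A$, all lying in $\mathcal H$, with $\operatorname{Hom}^1(S_{m+1},S_m)\ne0$.

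*Loewy length is unbounded on $\mathcal A\cap\mathcal H$.* Starting from $U_0=0$ and $U_1=S_1$, we construct objects $U_m\in\mathcal A\cap\mathcal H$ with
$$\operatorname{rad}U_m=U_{m-1},\qquad U_m/U_{m-1}\cong S_m .$$
Suppose $U_m$ has been constructed. By (F1) we have $\operatorname{Hom}^2(S_{m+1},U_{m-1})=0$, so the map
$$\operatorname{Hom}^1(S_{m+1},U_m)\longrightarrow\operatorname{Hom}^1(S_{m+1},S_m)$$
is onto. A class with nonzero image gives an extension
$$0\to U_m\to U_{m+1}\to S_{m+1}\to0$$
in $\mathcal A$ such that $U_{m+1}/U_{m-1}$ is a nonsplit extension of $S_{m+1}$ by $S_m$. The object $U_{m+1}$ lies in $\mathcal H$, because $\mathcal H$ is closed under extensions. Now
$$U_{m-1}=\operatorname{rad}U_m\subseteq\operatorname{rad}U_{m+1}\subseteq U_m .$$
The first inclusion is strict, since $U_{m+1}/U_{m-1}$ is not semisimple. As $U_m/U_{m-1}$ is simple, $\operatorname{rad}U_{m+1}=U_m$. This completes the construction, and $\ell\ell(U_m)=m$ for all $m$.

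*Loewy length is bounded on $\mathcal A\cap\mathcal H$.* Let $X\in\mathcal A\cap\mathcal H$. The triangle $P_1\to P_0\to X\to P_1[1]$ from (F1) gives an exact sequence
$$H^0_{\mathcal A}(P_0)\to X\to H^1_{\mathcal A}(P_1)$$
in $\mathcal A$. Both $P_0$ and $P_1$ are summands of finite sums of copies of $\Lambda$. Hence
$$\ell\ell(X)\le\ell\ell\big(H^0_{\mathcal A}(\Lambda)\big)+\ell\ell\big(H^1_{\mathcal A}(\Lambda)\big).$$
The right side is finite and independent of $X$. This is a contradiction. ∎

**Lemma 2.** *If $(E,F)$ is an exceptional collection in $\mathcal D$, then $\operatorname{Hom}^p(E,F)\ne0$ for at most one $p$.*

*Proof.* Assume $\operatorname{Hom}^\bullet(E,F)\neq0$, and shift $F$ so that the lowest nonzero degree is $0$. Choose a nonzero $f\colon E\to F$ and a triangle $E\xrightarrow{f}F\to C\to E[1]$. Applying $\operatorname{Hom}^\bullet(F,-)$ and $\operatorname{Hom}^\bullet(E,-)$ gives
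$$\operatorname{Hom}^\bullet(F,C)\cong k\ \text{ (in degree }0),\qquad \operatorname{Hom}^\bullet(E,C)\cong\operatorname{Hom}^\bullet(E,F)/kf .$$
Applying $\operatorname{Hom}^\bullet(-,C)$ gives exact sequences
$$\operatorname{Hom}^{p}(F,C)\to\operatorname{Hom}^{p}(E,C)\to\operatorname{Hom}^{p+1}(C,C)\to\operatorname{Hom}^{p+1}(F,C).$$
For $p=-1$ the second term vanishes, so $\operatorname{End}(C)$ embeds in $k$. Thus the nonzero object $C$ is indecomposable. For $p\ge1$ the first term vanishes, and so does the third by (F2). Therefore $\operatorname{Hom}^p(E,F)\cong\operatorname{Hom}^p(E,C)=0$ for all $p\ge1$. ∎

**Lemma 3.** *Both simple tilts of a length heart $\mathcal A$ at a simple object $S$ are length hearts.*

*Proof.* For $X\in\mathcal A$ put
$$e(X)=\dim\operatorname{Hom}^1(X,S)-\dim\operatorname{Hom}(X,S).$$
Lemma 1 gives $e(S)=-1$. For an exact sequence $0\to X'\to X\to X''\to0$ in $\mathcal A$, the first six terms of the long exact sequence of $\operatorname{Hom}^\bullet(-,S)$ give
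$$e(X)\le e(X')+e(X'').$$
Define a homomorphism $\lambda\colon K_0(\mathcal D)\to\mathbb Z$ on the simple objects of $\mathcal A$ by
$$\lambda(S)=e(S)=-1,\qquad\lambda(T)=e(T)+1\quad(T\not\cong S).$$
Let $0\ne X\in{}^\perp S$ have composition factors $T_1,\dots,T_r$. A simple quotient of $X$ is not isomorphic to $S$, so some $T_i\not\cong S$. Hence
$$\lambda(X)>\sum_i e(T_i)\ge e(X)\ge0 .$$
Also $\lambda(S[1])=1$. By additivity, $\lambda\ge1$ on every nonzero object of $\mathcal A^\sharp_S=\langle S[1],{}^\perp S\rangle$. So each object $Y$ of this heart has length at most $\lambda(Y)$.

For $\mathcal A^\flat_S$, use $e(X)=\dim\operatorname{Hom}^1(S,X)-\dim\operatorname{Hom}(S,X)$, a simple subobject of $X\in S^\perp$, and $\lambda(S[-1])=1$. ∎

**Proof of the Theorem.** (a) By Lemma 1, we can number the simple objects $E_1,\dots,E_n$ so that every arrow $E_i\to E_j$ has $i<j$. Then $\operatorname{Hom}^p(E_i,E_j)=0$ for $p\ge1$ and $i\ge j$. By (F3) there are no morphisms of negative degree. By Schur's lemma, $\operatorname{Hom}(E_i,E_j)$ is $k$ for $i=j$ and $0$ otherwise. So $(E_1,\dots,E_n)$ is an Ext-exceptional collection, and it is monochromatic by Lemma 2. Since $\mathcal A$ has finite length, $\mathcal A=\langle E_1,\dots,E_n\rangle$. Since $\mathcal A$ generates $\mathcal D$, the collection is full.

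(b) The heart $\mathcal H$ has finite length. Apply Lemma 3 repeatedly. ∎

## 4. Complements

### Stability conditions

Otani's application, the conjecture of Dimitrov and Katzarkov [DK, Conjecture 7.1], now follows without knowing that Dynkin hearts are connected by simple tilts. For a stability condition $\sigma=(Z,\mathcal P)$, a *$\sigma$-exceptional collection* is an Ext-exceptional collection of $\sigma$-semistable objects whose phases lie in an interval $(r,r+1]$.

**Corollary** ([O, Theorem 1.2]). *If $Q$ is Dynkin and $\sigma=(Z,\mathcal P)$ is a stability condition on $\mathcal D$, then the simple objects of $\mathcal A=\mathcal P((0,1])$, suitably ordered, form a monochromatic full $\sigma$-exceptional collection.*

*Proof.* By Gabriel's theorem there are finitely many indecomposable modules. By (F3), $\mathcal A$ contains at most one shift of each, so it has finitely many indecomposables. Their central charges have arguments in $(0,\pi]$. For small $\varepsilon>0$ and then large $c>0$, the additive function $c\operatorname{Im}(e^{-i\varepsilon}Z)$ is therefore at least $1$ on every nonzero object of $\mathcal A$. So $\mathcal A$ is a length heart, and part (a) applies. Simple objects of $\mathcal A$ are $\sigma$-stable, with phases in $(0,1]$. ∎

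### The auxiliary conditions in Otani's proof

The induction in the arXiv version of [O] carries two auxiliary conditions, (E1) and (E2), which are not part of its main theorem. Condition (E1) says that $\dim\operatorname{Hom}^\bullet(E_i,E_j)\le1$. It cannot be added to the conclusion, even under (A1) and (A2).

Take the quiver with arrows $1\to2\to4$ and $1\to3\to4$. Let $S_i$ be the simple modules, with $\dim\operatorname{Ext}^1(S_i,S_j)$ equal to the number of arrows $i\to j$. By [KQ, Proposition 5.4], the forward tilt $\mathcal A^\sharp_S$ replaces $S$ by $S[1]$ and each other simple object by its universal extension by copies of $S$. Tilting $\mathcal H$ forward at $S_2$ and then at $S_3$ thus gives the simple objects
$$S_2[1],\quad S_3[1],\quad M,\quad S_4,$$
where $M$ is a module of dimension vector $(1,1,1,0)$. Since $\operatorname{Hom}(M,S_4)=0$, the Euler form gives $\dim\operatorname{Ext}^1(M,S_4)=2$.

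So the assertion of [O, Proposition 4.2] that tilting preserves (E1) and (E2) fails for this quiver. The main theorem of [O] is unaffected, as §3 shows.
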